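\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Shape Conjectures for Node Polynomials]{A Short Proof of the Shape Conjectures\\for Node Polynomials of $\mathbb{P}^{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For large $d,$ the number of $r$-nodal plane curves of degree $d$ through the appropriate number of general points is a polynomial in $d.$ Di Francesco--Itzykson and G\"ottsche predicted how its coefficients depend on $r,$ and Qviller proved this prediction. We give a short proof, including the integrality and the exact degrees. It uses only the multiplicative form of the generating function and the classical formulas for one and two nodes. In particular, neither the G\"ottsche--Yau--Zaslow formula nor any modular form is needed.
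\end{abstract}

\maketitle

\tableofcontents

\section{Introduction: Earlier results and aims}

Counting plane curves with a prescribed number of nodes is one of the oldest problems of enumerative geometry. Let $N_{r}(d)$ be the number of reduced, possibly reducible, complex plane curves of degree $d$ which have $r$ nodes as their only singularities and contain $d(d+3)/2-r$ given general points. For fixed $r$ and all large $d,$ this number is the value of a polynomial $T_{r}(d) \in \mathbb{Q}[d],$ the $r$th \textit{node polynomial} \cite[Theorem 5.1]{FM}. We have $T_{0}=1,$ and the formulas of Steiner (1848) and Cayley (1863) read
\begin{equation}
\label{classical}
T_{1}(d)=3(d-1)^{2}, \qquad T_{2}(d)=\tfrac{3}{2}(d-1)(d-2)(3d^{2}-3d-11);
\end{equation}
see \cite[Theorem 3.1]{KP2} for a modern proof.

G\"ottsche showed that, if nodal curves on surfaces are counted by universal polynomials in the four Chern numbers, then the logarithm of their generating function is linear in these numbers. The universal polynomials were later constructed by Tzeng \cite{Tzeng} and by Kool--Shende--Thomas \cite{KST}. For plane curves the Chern numbers are $d^{2},-3d,9$ and $3,$ which gives the following statement.

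\begin{theorem}
\label{quadratic}
\emph{(G\"ottsche, \cite[Proposition 2.3]{Got}; Tzeng, \cite[Theorems 1.1 and 1.3]{Tzeng}.)}
There are polynomials $L_{j} \in \mathbb{Q}[d]$ of degree at most $2$ such that
\begin{equation}
\label{exp}
\sum_{r \geq 0}T_{r}(d)t^{r}=\exp\Bigl(\sum_{j \geq 1}L_{j}(d)t^{j}\Bigr).
\end{equation}
\end{theorem}

Combinatorial proofs, involving no surface other than the plane, were given by Block--Colley--Kennedy \cite{BCK} and Liu \cite{Liu}. Starting from the theorem of G\"ottsche and Tzeng, Qviller established the following conjecture. It is the main result of \cite{Qvi}, whose normalization we adopt.

\begin{conjecture}
\label{shape}
\emph{(Di Francesco--Itzykson--G\"ottsche.)}
For each $\mu \geq 0$ there is a polynomial $Q_{\mu} \in \mathbb{Z}[X]$ of degree exactly $\lfloor \mu/2 \rfloor$ such that, for every $r \geq 0,$
\begin{equation}
\label{shape_formula}
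T_{r}(d)=\frac{3^{r}}{r!}\sum_{\mu=0}^{2r}\frac{1}{\mu!\,3^{\lfloor \mu/2 \rfloor}}\,\frac{r!}{(r-\lceil \mu/2 \rceil)!}\,Q_{\mu}(r)\,d^{2r-\mu}.
\end{equation}
\end{conjecture}

The conjecture began with Di Francesco and Itzykson \cite{DI}, who proposed the terms with $\mu \leq 6.$ G\"ottsche \cite[Remark 4.2]{Got} refined it after computing the terms with $\mu \leq 28.$ (He also observed that no prime larger than $3$ divides all the coefficients of $Q_{\mu}.$ This observation is not part of Conjecture \ref{shape}, and is proved neither in \cite{Qvi} nor here.) Block \cite[Theorem 1.2]{Blo} determined the terms with $\mu \leq 8$ for all $r,$ using floor diagrams. Earlier partial results of Choi and of Kleiman--Piene are described at the end of \cite{Qvi}. Qviller's proof is the only previous one of the full statement that we know of.

That proof has four stages. It shows that the coefficients of the logarithmic derivative of the generating function are integral linear forms in the Chern numbers, by testing on rational, Abelian and K3 surfaces. It then proves that $jL_{j} \in 3\mathbb{Z}[d],$ by means of a recursion extracted from the G\"ottsche--Yau--Zaslow formula and a congruence for divisor sums. Next, it obtains polynomiality in $r$ by solving a sequence of difference equations. Finally, it controls the denominators in a multinomial expansion over the partitions of $r.$

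Our aim is to show that none of these stages is necessary. In place of the first two we use the weaker statement $(2j-2)!\,L_{j} \in 3\mathbb{Z}[d],$ which follows from \eqref{classical} and the fact that a number of curves is an integer. In place of the last two we make one substitution in \eqref{exp}. It produces a formula for $Q_{\mu}$ whose coefficients are visibly integers, and whose leading coefficient is visibly prime to $7.$ Formulas \eqref{classical} and Theorem \ref{quadratic} are the only results about node polynomials that we use.

\medskip

\textbf{Structure of this article.} Sec.~2 recalls the Bell polynomials and bounds the denominators of the $L_{j}.$ Sec.~3 contains the proof of Conjecture \ref{shape}, followed by an example and a comparison with earlier work.

\medskip

\textbf{Conventions and notations.} All power series are formal. We write $(X)_{k}:=X(X-1)\cdots(X-k+1)$ for the falling factorial, with $(X)_{0}=1.$ Thus
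\begin{equation}
\label{falling}
x^{k}e^{x}=\sum_{r \geq 0}(r)_{k}\frac{x^{r}}{r!}.
\end{equation}
The symbol $\blacksquare$ closes a definition or an example.

\section{Bell polynomials and denominators}

\begin{definition}
The \textit{complete Bell polynomials} $P_{\mu}=P_{\mu}(g_{1},\ldots,g_{\mu})$ are given by
\begin{equation}
\label{bell}
\sum_{\mu \geq 0}P_{\mu}\frac{z^{\mu}}{\mu!}=\exp\Bigl(\sum_{m \geq 1}g_{m}\frac{z^{m}}{m!}\Bigr),
\end{equation}
where the $g_{m}$ are indeterminates. \hfill $\blacksquare$
\end{definition}

We have $P_{0}=1,$ and differentiation gives $P_{\mu+1}=\sum_{k=0}^{\mu}\binom{\mu}{k}g_{k+1}P_{\mu-k}.$ By induction, we obtain the one property that we need:
\begin{equation}
\label{weight}
P_{\mu} \text{ is a $\mathbb{Z}$-linear combination of products } g_{m_{1}}\cdots g_{m_{s}} \text{ with } \textstyle\sum m_{i}=\mu.
\end{equation}

The arithmetic of the proof is contained in the next lemma.

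\begin{lemma}
\label{denominators}
For every $j \geq 1$ there are integers $A_{j},B_{j},C_{j}$ such that
\begin{displaymath}
L_{j}(d)=\frac{3}{(2j-2)!}\,(A_{j}d^{2}+B_{j}d+C_{j}).
\end{displaymath}
\end{lemma}

\begin{proof}
For $j=1,2,$ Eqs.~\eqref{classical} and \eqref{exp} give
\begin{equation}
\label{first_two}
L_{1}=T_{1}=3(d^{2}-2d+1), \qquad L_{2}=T_{2}-\tfrac{1}{2}T_{1}^{2}=\tfrac{3}{2}(-14d^{2}+39d-25).
\end{equation}
Call a polynomial \textit{numerical} if its values at all large integers are integers. Each $T_{r}$ is numerical, since it counts curves. A numerical polynomial of degree at most $2$ lies in $\frac{1}{2}\mathbb{Z}[d],$ by interpolation at three consecutive large integers.

For $j=3,$ the polynomial $L_{3}=T_{3}-T_{1}T_{2}+\frac{1}{3}T_{1}^{3}$ is numerical, because $T_{1} \in 3\mathbb{Z}[d].$ Hence $4!\,L_{3} \in 12\mathbb{Z}[d].$

In general, differentiating \eqref{exp} in $t$ gives $jL_{j}=jT_{j}-\sum_{i=1}^{j-1}iL_{i}T_{j-i}.$ By induction every $jL_{j}$ is numerical, so $2jL_{j} \in \mathbb{Z}[d].$ For $j \geq 4,$ the numbers $2,3$ and $j$ are distinct and at most $2j-2.$ Their product therefore divides $(2j-2)!,$ and $(2j-2)!\,L_{j} \in 3\mathbb{Z}[d].$
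\end{proof}

\section{Proof of the shape conjectures}

By \eqref{exp}, the degree of $T_{r}$ is at most $2r.$ We may thus define rational numbers $q_{\mu}(r),$ zero for $\mu>2r,$ by
\begin{displaymath}
T_{r}(d)=\frac{3^{r}}{r!}\sum_{\mu \geq 0}q_{\mu}(r)d^{2r-\mu}.
\end{displaymath}

\begin{theorem}
\label{main}
For every $\mu \geq 0$ there is a polynomial $Q_{\mu} \in \mathbb{Z}[X]$ of degree exactly $\lfloor \mu/2 \rfloor$ such that
\begin{equation}
\label{goal}
q_{\mu}(r)=\frac{(r)_{\lceil \mu/2 \rceil}}{\mu!\,3^{\lfloor \mu/2 \rfloor}}\,Q_{\mu}(r) \qquad \text{for all } r \geq 0.
\end{equation}
In particular, $q_{\mu}$ is a polynomial of degree $\mu,$ and Conjecture \ref{shape} holds.
\end{theorem}

\begin{proof}
\textit{The substitution.} Put $d=1/z$ and $t=xz^{2}/3$ in \eqref{exp}. Then $T_{r}(d)t^{r}$ becomes $\frac{x^{r}}{r!}\sum_{\mu}q_{\mu}(r)z^{\mu},$ and by Lemma \ref{denominators}, $L_{j}(d)t^{j}$ becomes
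\begin{displaymath}
\frac{x^{j}}{3^{j-1}(2j-2)!}\bigl(A_{j}z^{2j-2}+B_{j}z^{2j-1}+C_{j}z^{2j}\bigr).
\end{displaymath}
The only term of the exponent which is free of $z$ is $A_{1}x=x.$ Collecting the other terms by powers of $z,$ we get the identity
\begin{equation}
\label{master}
\sum_{r,\mu \geq 0}q_{\mu}(r)\frac{x^{r}}{r!}z^{\mu}=e^{x}\exp\Bigl(\sum_{m \geq 1}g_{m}(x)\frac{z^{m}}{m!}\Bigr)=e^{x}\sum_{\mu \geq 0}P_{\mu}(g_{1},\ldots,g_{\mu})\frac{z^{\mu}}{\mu!}
\end{equation}
in $\mathbb{Q}[[x,z]],$ where for $j \geq 1,$
\begin{equation}
\label{g}
g_{2j-1}=\frac{(2j-1)B_{j}x^{j}}{3^{j-1}}, \qquad g_{2j}=\frac{A_{j+1}x^{j+1}+6j(2j-1)C_{j}x^{j}}{3^{j}}.
\end{equation}

\textit{The shape.} By \eqref{g}, the polynomial $3^{\lfloor m/2 \rfloor}g_{m}$ is a $\mathbb{Z}$-linear combination of powers $x^{k}$ with $m/2 \leq k \leq m.$ Since $\sum \lfloor m_{i}/2 \rfloor \leq \lfloor \mu/2 \rfloor$ whenever $\sum m_{i}=\mu,$ it follows from \eqref{weight} that
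\begin{equation}
\label{n}
3^{\lfloor \mu/2 \rfloor}P_{\mu}(g_{1},\ldots,g_{\mu})=\sum_{k=c}^{\mu}n_{\mu,k}x^{k}, \qquad \text{with } c:=\lceil \mu/2 \rceil \text{ and } n_{\mu,k} \in \mathbb{Z}.
\end{equation}
Compare the coefficients of $x^{r}z^{\mu}$ in \eqref{master}, using \eqref{falling}. This gives
\begin{displaymath}
\mu!\,3^{\lfloor \mu/2 \rfloor}q_{\mu}(r)=\sum_{k=c}^{\mu}n_{\mu,k}\,(r)_{k} \qquad \text{for all } r \geq 0.
\end{displaymath}
As $(r)_{k}=(r)_{c}\,(r-c)_{k-c},$ Eq.~\eqref{goal} holds with
\begin{equation}
\label{Q}
\boxed{Q_{\mu}(X):=\sum_{k=c}^{\mu}n_{\mu,k}\,(X-c)_{k-c} \in \mathbb{Z}[X].}
\end{equation}

\textit{The degree.} This polynomial has degree $\mu-c=\lfloor \mu/2 \rfloor$ provided that $n_{\mu,\mu} \neq 0.$ By \eqref{first_two} and \eqref{g}, the coefficient of $x^{m}$ in $g_{m}$ is $-2$ for $m=1,$ is $-14/3$ for $m=2,$ and vanishes for $m \geq 3.$ Since $\deg g_{m} \leq m,$ property \eqref{weight} shows that the coefficient of $x^{\mu}$ in $P_{\mu}(g_{1},\ldots,g_{\mu})$ is $P_{\mu}(-2,-\frac{14}{3},0,\ldots,0).$ By \eqref{bell}, this is the coefficient of $z^{\mu}/\mu!$ in $e^{-2z}e^{-7z^{2}/3}.$ Hence
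\begin{equation}
\label{leading}
n_{\mu,\mu}=\sum_{i=0}^{\lfloor \mu/2 \rfloor}\frac{\mu!}{i!\,(\mu-2i)!}\,(-2)^{\mu-2i}\,3^{\lfloor \mu/2 \rfloor-i}\,(-7)^{i}.
\end{equation}
The quotients of factorials are integers, so $n_{\mu,\mu} \equiv (-2)^{\mu}3^{\lfloor \mu/2 \rfloor} \not\equiv 0 \pmod{7}.$
\end{proof}

\begin{example}
From \eqref{first_two} and \eqref{g} we find $g_{1}=-2x,$ $g_{2}=(-14x^{2}+6x)/3$ and $g_{3}=39x^{2}.$ Therefore
\begin{displaymath}
3P_{2}=3(g_{1}^{2}+g_{2})=-2x^{2}+6x, \qquad 3P_{3}=3(g_{1}^{3}+3g_{1}g_{2}+g_{3})=60x^{3}+81x^{2}.
\end{displaymath}
Eq.~\eqref{Q} gives $Q_{2}=-2(X-1)+6$ and $Q_{3}=60(X-2)+81,$ that is,
\begin{displaymath}
q_{2}(r)=-\tfrac{1}{3}r(r-4), \qquad q_{3}(r)=\tfrac{1}{6}r(r-1)(20r-13),
\end{displaymath}
as predicted in \cite{DI}. For $\mu=8,$ Eq.~\eqref{leading} gives
\begin{displaymath}
n_{8,8}=20736-677376+5927040-13829760+4033680=-2^{4}\cdot 282855,
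\end{displaymath}
which is the leading coefficient of the polynomial $Q_{8}$ listed in \cite[Remark 4.2]{Got}. \hfill $\blacksquare$
\end{example}

\begin{remark}
The terms of \eqref{leading} alternate in sign, so the exact degree of $Q_{\mu}$ does not follow from a count of degrees alone. For instance, if $A_{2}$ were $-12$ rather than $-14,$ the first two steps of the proof would be unaffected, but $Q_{2}$ would be constant. It is the factor $7$ in $A_{2}$ that excludes cancellation for all $\mu$ at once.
\end{remark}

\begin{remark}
The plan of deducing Conjecture \ref{shape} from Theorem \ref{quadratic} is that of \cite{Qvi}, where the extraction of the factorials and of the power of $3$ is credited to Kleiman and Piene. The use of the logarithmic derivative in Lemma \ref{denominators} also comes from \cite[Section 2]{Qvi}. Bell polynomials entered the subject in \cite{KP1}. There and in \cite{Qvi} they are indexed by the number $r$ of nodes, whereas ours are indexed by $\mu,$ which is what accounts for the denominator $\mu!$ in \eqref{shape_formula}. Splitting off a factor $e^{x}$ to obtain an expansion in falling factorials is a classical device, familiar from the expression of near-diagonal Stirling numbers through associated Stirling numbers (see \cite{Com}).
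\end{remark}

\end{document}
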